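# Berry–Esseen Bounds and Unit Root Tests for Autoregressions With a Nearly Linear Number of Lags

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study least squares autoregressions of order $p$ fitted to $n$ observations from a vector autoregression of infinite order. Existing theory for root-$n$ inference on the coefficients requires $p=o(n^{1/3})$ or, at best, $p=o(n^{1/2})$. We show that $p\le cn/\log n$ suffices. For i.i.d. innovations with four moments, we prove a Berry–Esseen bound for every studentized linear contrast, without bias correction. The same bound holds for local projection estimates of impulse responses at all horizons up to $p$. We also show that the augmented Dickey–Fuller test keeps its classical null distribution whenever $p\to\infty$ and $p\log n=o(n)$. These ranges of $p$ are optimal up to the logarithmic factor.

## 1 Introduction

A long autoregression is the standard device for handling serial dependence of unknown form. It underlies impulse response analysis, local projections and the augmented Dickey–Fuller (ADF) test. The order $p$ has to grow with the sample size $n$, and how fast it may grow is a long-standing question. The classical theorems of Berk (1974), Said and Dickey (1984) and Lewis and Reinsel (1985) require $p=o(n^{1/3})$. To our knowledge, no later result on root-$n$ inference for the coefficients, or on the ADF test, goes beyond $p=o(n^{1/2})$.

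One might suspect that $n^{1/2}$ is a real barrier. With $d$ general regressors, least squares can have a bias of order $d/n$, which exceeds the standard error once $d\gg n^{1/2}$. We show that this does not happen when the regressors are consecutive lags of one process. The usual estimators, standard errors and critical values remain valid up to order $n/\log n$. Least squares is undefined when there are more regressors than observations, so this settles the question for i.i.d. innovations up to a logarithmic factor.

Our starting point is the method of Kuchibhotla, Rinaldo and Wasserman (2020). They bound the linearization error of least squares by a deterministic inequality and use probability only to control the quantities in that bound. Their inequality stops at $n^{1/2}$. We recenter it at an explicit polynomial in the innovations, and we show that the shift structure of the lags makes this polynomial small in every fixed direction.

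### Related Work

Lewis and Reinsel (1985) extended Berk's analysis to vector processes and arbitrary linear contrasts, assuming $p^3/n\to0$. Gonçalves and Kilian (2007) and Gupta and Seo (2023) allow conditional heteroskedasticity and retain this restriction. Jirak (2012) obtained simultaneous bands for Yule–Walker estimators when $p=O(n^\delta)$ with $\delta<1/2$. For local projections (Jordà, 2005), Montiel Olea and Plagborg-Møller (2021) use a fixed number of lags. Xu (2023) lets that number grow, but below $n^{1/2}$.

For the ADF $t$-test, Chang and Park (2002) weakened the Said–Dickey condition to $p=o(n^{1/2})$, with martingale difference innovations. For the cointegration rank test of Johansen (1991), Lütkepohl and Saikkonen (1999) assume $p=o(n^{1/3})$.

With independent observations, Chang, Kuchibhotla and Rinaldo (2023) and Chang and Kuchibhotla (2026) pass the square-root barrier by debiasing the estimator. Mikusheva and Sølvsten (2023) show that weakly exogenous time series regressors can produce a bias of order $d/n$. A result like ours therefore cannot follow from predictability of the regressors alone.

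Our counting argument is a form of the moment method for random Toeplitz matrices (Hammond and Miller, 2005; Bryc, Dembo and Jiang, 2006). The scale $\sqrt{p\log n/n}$ for the error of a sample autocovariance matrix appears in Xiao and Wu (2012). Bounding matrix expansions in fixed directions is familiar from isotropic local laws (Bloemendal et al., 2014).

### Summary of Contributions

- Theorem 2 linearizes every contrast of the least squares estimator when $p\le cn/\log n$. It rests on the deterministic Theorem 1 and on Proposition 4, which is the main new estimate.
- Theorem 3 gives Berry–Esseen bounds for studentized autoregressive contrasts and local projections. Corollary 5 shows that, once $p\ge\sqrt n$, inference on impulse responses needs no separate assumption on truncation bias.
- Theorem 6 gives the classical limits of the ADF statistic, and of Johansen's statistic for rank zero, when $p\log n=o(n)$.

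### Problem Formulation and Notation

Let $(X_t)$ be a centered stationary process in $\mathbb R^r$, with $r$ fixed. For a horizon $1\le h\le p$, we regress $X_{t+h-1}$ on
$$Z_t=(X_{t-1}^\top,\dots,X_{t-p}^\top)^\top,\qquad t=1,\dots,n.$$
The case $h=1$ is the autoregression, and general $h$ is the local projection. Put $\Gamma=\mathbb E Z_tZ_t^\top$ and $\hat\Gamma=n^{-1}\sum_tZ_tZ_t^\top$. The projection parameter and its estimator are
$$B_h=\Gamma^{-1}\mathbb E[Z_tX_{t+h-1}^\top],\qquad \hat B_h=\hat\Gamma^{-1}\frac1n\sum_{t=1}^nZ_tX_{t+h-1}^\top .$$
Let $e_t=X_{t+h-1}-B_h^\top Z_t$, and let $\hat\Sigma_h$ be the average outer product of the fitted residuals. Statistics may be defined arbitrarily when a required inverse does not exist.

**Notation.** We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|Y\|_{L^2}=(\mathbb E\|Y\|^2)^{1/2}$. Vectors indexed by lags are split into blocks of size $r$. The constants $C$, $c_1$ and those implicit in $\lesssim$ depend only on the law of the process. For a real random variable $T$, let $d_K(T)=\sup_y|\mathbb P(T\le y)-\Phi(y)|$.

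**Outline.** Section 2 gives the deterministic inequality and Section 3 the rates. Section 4 treats confidence intervals, Section 5 treats unit root tests, and Section 6 concludes. All proofs are in the appendices.

## 2 Linear Approximation using a Deterministic Inequality

In the following statement $\hat G$ plays the role of a Gram matrix, $S$ of a score and $\hat\theta$ of the estimation error.

**Theorem 1.** *Let $G$ and $\hat G$ be symmetric and invertible. For vectors $S$ and $w$, put $\hat\theta=\hat G^{-1}S$ and $v=G^{-1}w$. Then, for every vector $\tilde\theta$,*
$$\|\hat\theta-\tilde\theta\|\le\|\hat G^{-1}\|\,\|S-\hat G\tilde\theta\|$$
*and*
$$|w^\top\hat\theta-v^\top S|\le|v^\top(\hat G-G)\tilde\theta|+\|(\hat G-G)v\|\,\|\hat\theta-\tilde\theta\| .$$

With $\tilde\theta=0$ this is essentially Theorem 1 of Kuchibhotla, Rinaldo and Wasserman (2020). The bound is then a product of two factors of order $\sqrt{p/n}$, which leads to $p=o(\sqrt n)$.

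We instead construct a *pilot* $\tilde\theta$, which need not be computable, with two properties. Its Euclidean distance from $\hat\theta$ is of order $n^{-1/2}$, although $\|\hat\theta\|$ is of order $\sqrt{p/n}$. It is also explicit enough that the first term in the bound can be estimated by counting.

To pass to distributions we use the standard inequality
$$d_K(T)\le d_K(T')+\mathbb P(|T-T'|>a)+a,\qquad a>0. \tag{1}$$

## 3 Explicit Rates in case of Independent Innovations

We make two assumptions.

**(DGP)** The innovations $\varepsilon_t\in\mathbb R^r$ are i.i.d., with mean zero, positive definite covariance $\Sigma$ and $\mathbb E\|\varepsilon_t\|^4<\infty$.

**(AR)** $X_t$ is the stationary solution of $X_t=\sum_{j\ge1}A_jX_{t-j}+\varepsilon_t$, where $\sum_j j^{1/2}\|A_j\|<\infty$ and $\det(I-\sum_jA_jz^j)\ne0$ for $|z|\le1$.

Condition (DGP) is the one used by Berk and by Lewis and Reinsel. Their rate conditions are $p^3/n\to0$ and $\sqrt n\sum_{j>p}\|A_j\|\to0$. Together these force $\sum_{j>m}\|A_j\|=o(m^{-3/2})$, so they imply the summability in (AR).

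By the weighted form of Wiener's lemma, $X_t=\sum_{j\ge0}\Psi_j\varepsilon_{t-j}$ with $\Psi_0=I$ and $\sum_jj^{1/2}\|\Psi_j\|<\infty$. The matrices $\Psi_j$ are the impulse responses. Define
$$\tau_m=\sum_{j>m}(\|A_j\|+\|\Psi_j\|),\qquad\delta_p=\sqrt p\,\tau_{p/2},\qquad\vartheta_n=\sqrt{p/n}+n^{-1/4}+\delta_p .$$
Then $\delta_p\to0$ as $p\to\infty$, and Minkowski's inequality gives $\sum_{m\ge0}\tau_m^2<\infty$. Throughout, $c>0$ is a constant that depends only on $r$.

**Theorem 2.** *Assume (DGP) and (AR), and let $1\le h\le p\le cn/\log n$. Fix unit vectors $u\in\mathbb R^{rp}$ and $x\in\mathbb R^r$, and let $1\le\lambda\le c_1/\vartheta_n$. With probability at least $1-C\lambda^{-2}-Cn^{-1/4}$, the matrix $\hat\Gamma$ is invertible and*
$$\sqrt n\,\Big|u^\top(\hat B_h-B_h)x-\frac1n\sum_{t=1}^nu^\top\Gamma^{-1}Z_te_t^\top x\Big|\le C\lambda^2\vartheta_n .$$

For a nonzero deterministic $U\in\mathbb R^{rp\times r}$, the usual studentized contrast is
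$$T_n(U)=\frac{\sqrt n\,\operatorname{tr}\{U^\top(\hat B_h-B_h)\}}{\hat s(U)},\qquad\hat s^2(U)=\operatorname{tr}(U^\top\hat\Gamma^{-1}U\hat\Sigma_h).$$

**Theorem 3 (Berry–Esseen bound).** *Assume (DGP) and (AR), and let $1\le h\le p\le cn/\log n$. Suppose that either*

*(a) $h=1$ and $U$ is arbitrary, or*

*(b) $h$ is arbitrary and only the first block $U_1$ of $U$ is nonzero.*

*Then*
$$d_K(T_n(U))\le C\big\{(p/n)^{1/5}+n^{-1/8}+\delta_p^{1/2}\big\}.$$

The bound is uniform in $U$ and $h$. It tends to zero whenever $p\to\infty$ within the stated range. We do not claim that its exponents are sharp.

We now describe the pilot, taking $\Sigma=I$. Stack the innovations at the lags $1-p,\dots,2p$ into $\zeta_t=(\varepsilon_{t-k})_{1-p\le k\le2p}$. Let $\Pi$ and $\Pi'$ be the $rp\times3rp$ matrices that extract the lags $1,\dots,p$ and $p+1,\dots,2p$, respectively. Set
$$K=\lceil\log n\rceil,\qquad\bar p=\max\{3p,\lceil\sqrt n\rceil\},\qquad\mathcal I=\{1-2p,\dots,n+p-1\}.$$
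Let $\varepsilon_t'$ be the bounded, centered modification of $\varepsilon_t$ defined in Appendix D. Let $F$ be the symmetric matrix with blocks
$$F_{kl}=\mathbf 1\{k\neq l\}\,\frac1n\sum_{t=1}^n\varepsilon'_{t-k}\varepsilon_{t-l}'^{\top},\qquad 1-p\le k,l\le 2p.$$
For a deterministic vector $o$ supported on the lags $k\le0$, define
$$z_1=Fo,\qquad z_{j+1}=F\Pi^\top\Pi z_j,\qquad\tilde\theta=\sum_{j=1}^K(-1)^{j-1}\Pi z_j. \tag{2}$$
Thus $\tilde\theta$ is a truncated Neumann series for the regression of $o^\top\zeta_t$ on the last $p$ innovations.

**Proposition 4.** *Assume (DGP) with $\Sigma=I$. Let $p\le cn/\log n$ and let $n$ be large.*

*(i) With probability at least $1-Cn^{-1/4}$, $\varepsilon'_t=\varepsilon_t$ for all $t\in\mathcal I$.*

*(ii) $\mathbb E\|F\|\le1$ and $\mathbb P(\|F\|>1/8)\le n^{-2}$.*

*(iii) For every deterministic $b$ supported on the lags $k\ge1$, and every $j\le K+1$,*
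$$\|b^\top z_j\|_{L^2}\le\sigma_jn^{-1/2}\|b\|\sum_k\|o_k\|,$$
*where $\sum_{j=1}^{K+1}\sigma_j\lesssim1$, $\ \sum_{j=2}^{K+1}\sigma_j\lesssim\sqrt{\bar p/n}$ and $\sigma_{K+1}\lesssim n^{-1}$.*

The reason for (iii) is as follows. The quantity $b^\top z_j$ is a sum over paths through the lags, and each step of a path is the time difference between two innovations. Taking expectations forces coincidences among the times. If these coincidences force the steps to sum to zero, the path ends where it began, and $b$ vanishes there. Otherwise, prescribing the endpoint removes one free step and saves a factor $\bar p$.

## 4 Confidence Intervals for Coefficients and Impulse Responses

Theorem 3 justifies the usual intervals for contrasts of $B_h$. One often wants the coefficients of the infinite past instead. Let $B_h^\infty\in\mathbb R^{rp\times r}$ have as its $k$th block the transposed coefficient of $X_{t-k}$ in $\mathbb E[X_{t+h-1}\mid X_s,\,s<t]$. The blocks of $B_1^\infty$ are the $A_k^\top$, and the first block of $B_h^\infty$ is $\Psi_h^\top$.

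**Corollary 5.** *In Theorem 3, $B_h$ may be replaced by $B_h^\infty$ at the cost of adding to the bound*

*(i) $C\sqrt n\sum_{j>p}\|A_j\|$, if $h=1$; or*

*(ii) $C\delta_p^2\sqrt{mn}/p$, if $U$ vanishes outside its first $m\le p/2$ blocks.*

Part (i) extends the Lewis–Reinsel theorem from $p=o(n^{1/3})$ to $p\le cn/\log n$.

Part (ii) shows what the larger range buys. For fixed $m$, the added term vanishes automatically when $p\ge\sqrt n$. Hence any choice $\sqrt n\le p\le cn/\log n$ gives asymptotically exact intervals of length $O_P(n^{-1/2})$ for the entries of $A_1,\dots,A_m$. The same holds for the entries of $\Psi_h$, uniformly in $h\le p$. This is true for every process satisfying (DGP) and (AR).

## 5 Unit Root Tests

Let $Y_t-Y_{t-1}=X_t$, with $Y_0=o_P(\sqrt n)$. Let $d(\cdot)$ be a fixed, possibly empty, vector of linearly independent Lipschitz functions on $[0,1]$, such as a constant and a trend. Regress $X_t$ on $Y_{t-1}$, $d(t/n)$ and $Z_t$.

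For $r=1$, the ADF statistic $t_n$ is the $t$-ratio of the coefficient of $Y_{t-1}$. For general $r$, let $\mathrm{LR}_n$ be $n$ times the decrease in the log-determinant of the residual covariance when $Y_{t-1}$ is included. This is Johansen's trace statistic for rank zero.

Let $\mathcal B$ be a standard $r$-dimensional Brownian motion, and let $\mathcal B_d$ be its residual after projection on $d$ in $L^2[0,1]$.

**Theorem 6.** *Assume (DGP) and (AR). If $p\to\infty$ and $p\log n/n\to0$, then*
$$t_n\Rightarrow\frac{\int\mathcal B_d\,\mathrm d\mathcal B}{(\int\mathcal B_d^2)^{1/2}}\quad(r=1),$$
$$\mathrm{LR}_n\Rightarrow\operatorname{tr}\Big\{\Big(\int\mathcal B_d\,\mathrm d\mathcal B^\top\Big)^{\!\top}\Big(\int\mathcal B_d\mathcal B_d^\top\Big)^{-1}\int\mathcal B_d\,\mathrm d\mathcal B^\top\Big\}.$$

The proof shows that partialling out the lags does not affect slowly varying regressors. Let $\mathsf P$ be the projection of $\mathbb R^n$ on the columns of the matrix with rows $Z_t^\top$, and let $\mathsf Q=I-\mathsf P$. Let $\mathbf X$ have rows $X_{t+h-1}^\top$. Write
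$$\xi_t=\sum_{j=0}^{h-1}\Psi_{h-1-j}\,\varepsilon_{t+j}$$
for the $h$-step forecast error.

**Proposition 7.** *Under the conditions of Theorem 6, let $h\le p$. Let $f_t$ be either a fixed Lipschitz function of $t/n$, or $n^{-1/2}a^\top\sum_{s=1}^{t-1}\varepsilon_s$ for a fixed $a\in\mathbb R^r$. Then*
$$n^{-1}f^\top\mathsf Pf=o_P(1),\qquad n^{-1/2}f^\top\mathsf Q\mathbf X=n^{-1/2}\sum_tf_t\xi_t^\top+o_P(1).$$

**Remark.** When $p\log n=o(n)$, the normal limits of Sections 3 and 4 persist if $d(t/n)$ is added to the regressors. In particular, the mean of $X_t$ may be unknown. This is proved at the end of Appendix C.

## 6 Conclusion

Long autoregressions escape the square-root barrier that affects general regressions. Their coefficients, their impulse responses and the associated unit root tests obey the classical limit theory with almost linearly many lags.

Two questions remain. First, we use the logarithm to make the Gram matrix well conditioned and to control a chaining sum. We have not determined whether $p=o(n)$ alone suffices. Second, our counting argument uses independent innovations. The results of Chang and Park (2002) and Gonçalves and Kilian (2007) allow conditional heteroskedasticity for smaller $p$, and in that respect ours do not contain them.

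## Appendix A. Proof of the Result from Section 2

*Proof of Theorem 1.* The first claim follows from $\hat\theta-\tilde\theta=\hat G^{-1}(S-\hat G\tilde\theta)$. For the second, note that
$$w^\top\hat\theta-v^\top S=v^\top(G-\hat G)\hat\theta,$$
and write $\hat\theta=\tilde\theta+(\hat\theta-\tilde\theta)$. ∎

## Appendix B. Proofs of the Main Results from Sections 3 and 4

Replacing $X_t$ by $\Sigma^{-1/2}X_t$ preserves the form of all statements, so we take $\Sigma=I$ from now on. We may also assume that $n$ is large. For a linear process $Q_t=\sum_j\alpha_j\varepsilon_{t-j}$, put $\|Q\|_*=\sum_j\|\alpha_j\|$. Lemmas 8–10 are in Appendix D.

### B.1 A change of coordinates

Set $A_0^\sharp=I$ and $A_j^\sharp=-A_j$ for $j\ge1$. Let $L$ be the block upper triangular matrix with blocks $L_{kl}=A^\sharp_{l-k}$, $1\le k\le l\le p$. Its inverse has blocks $\Psi_{l-k}$, so $\|L\|+\|L^{-1}\|\lesssim1$.

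Put $W_t=LZ_t$ and $\eta_t=\Pi\zeta_t$. By (AR),
$$W_t=\eta_t+\Delta_t,\qquad\Delta_{t,k}=\sum_{j>p-k}A_jX_{t-k-j},\qquad\|\Delta_{\cdot,k}\|_*\lesssim\tau_{p-k}. \tag{3}$$
The vector $\Delta_t$ depends only on $\varepsilon_s$ with $s<t-p$. With $\Omega=\operatorname{Var}(\Delta_t)$, it follows that
$$G:=\mathbb EW_tW_t^\top=I+\Omega,\qquad\operatorname{tr}\Omega\lesssim1,\qquad\Gamma^{-1}=L^\top G^{-1}L .$$

Cutting the moving average representation of $X_t$ at lag $p$ gives a second decomposition:
$$W_t=J\zeta_t+\rho_t,\qquad J=\Pi+H\Pi',\qquad\rho_t=L\sum_{j>p}(I_p\otimes\Psi_j)\eta_{t-j}. \tag{4}$$
Here $H=LH_0$, where $H_0$ has blocks $\Psi_{p+l-k}\mathbf 1\{l\le k\}$ for $1\le k,l\le p$. Each $\Psi_j$ occurs at most $j$ times in $H_0$, so $\|H\|_F\lesssim1$. Moreover $JJ^\top\succeq I$. Since $\|\operatorname{Var}(\rho_t)\|\lesssim\tau_p^2$, we have $\|G-JJ^\top\|\lesssim\tau_p$.

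For the response, put $\Theta^\top=(\Psi_h,\dots,\Psi_{h+p-1})$. Then
$$X_{t+h-1}=\xi_t+\Theta^\top W_t+\varpi_t,\qquad\varpi_t=\sum_{i>p}\Psi_{h+i-1}\varepsilon_{t-i}-\sum_{i=1}^p\Psi_{h+i-1}\Delta_{t,i}.$$
Splitting the last sum at $i=p/2$ shows that $\|\varpi\|_*\lesssim\tau_{p/2}$. Also, $\varpi_t$ depends only on $\varepsilon_s$ with $s<t-p$. Define
$$\gamma=G^{-1}\mathbb E[W_t\varpi_t^\top]=G^{-1}\mathbb E[\Delta_t\varpi_t^\top],\qquad\omega_t=\varpi_t-\gamma^\top W_t .$$
As $\gamma^\top W_t$ is a projection of $\varpi_t$ and $G\succeq I$,
$$B_h=L^\top(\Theta+\gamma),\qquad e_t=\xi_t+\omega_t,\qquad\|\gamma\|_F+\|\omega_t\|_{L^2}\lesssim\|\varpi_t\|_{L^2}\lesssim\tau_{p/2}. \tag{5}$$

### B.2 Proof of Theorem 2

Let
$$\hat G=\frac1n\sum_tW_tW_t^\top,\qquad S=\frac1n\sum_tW_te_t^\top x,\qquad w=Lu,\qquad v=G^{-1}w,\qquad b=J^\top v.$$
With $\hat\theta=\hat G^{-1}S$, the difference to be bounded is $w^\top\hat\theta-v^\top S$.

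Choose $o$ so that $o^\top\zeta_t=x^\top\xi_t$. It is supported on the lags $k\le0$, and $\sum_k\|o_k\|\lesssim1$. Define $\tilde\theta$ by (2), and put $z=\sum_{j=1}^{K+1}(-1)^{j-1}z_j$.

Write $\hat E=n^{-1}\sum_t\zeta_t\zeta_t^\top-I$, and let $D$ be its block diagonal part. Put $\hat G_0=J(I+\hat E)J^\top$ and $S_0=n^{-1}\sum_tJ\zeta_t\,\xi_t^\top x$. Let $\boldsymbol\rho$ be the matrix with rows $\rho_t^\top$.

**Step 1: second moments.** The following bounds hold.

| | Quantity | $L^2$ norm, up to a constant |
|---|---|---|
| (a) | $D$ | $n^{-1/2}$ |
| (b) | $n^{-1/2}\boldsymbol\rho$ | $\tau_p$ |
| (c) | $S-S_0$ | $\delta_pn^{-1/2}$ |
| (d) | $\hat Eb$ | $\sqrt{p/n}$ |
| (e) | $\tilde\theta$ | $\sqrt{p/n}$ |
| (f) | each of $H^\top\tilde\theta$, $\ H\Pi'z$, $\ \Pi z_{K+1}$ | $n^{-1/2}$ |
| (g) | $b^\top F\Pi^\top\tilde\theta$ | $\vartheta_nn^{-1/2}$ |

For (a), each block of $nD$ is a difference of two partial sums of $\varepsilon_s\varepsilon_s^\top-I$ over $\mathcal I$, so Doob's inequality applies. Bound (b) follows from (4), stationarity, Minkowski's inequality and Lemma 10.

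For (c), write
$$S-S_0=\frac1n\sum_tW_t\omega_t^\top x+\frac1n\sum_t\rho_t\xi_t^\top x .$$
Both terms are centered. The coordinates of $W_t$ and $\xi_t$ have bounded $\|\cdot\|_*$ norms. The coordinates of $\omega_t$ and $\rho_t$ have $L^2$ norms $\lesssim\tau_{p/2}$. Lemma 8(ii), applied to each of the $rp$ coordinates, gives (c) for each term separately. Applied to each coordinate of $\hat Eb$, it gives (d).

Let $N$ be a deterministic matrix whose rows are supported on positive lags. Summing Proposition 4(iii) over the rows gives
$$\|Nz_j\|_{L^2}\lesssim\sigma_jn^{-1/2}\|N\|_F.$$
This proves (e) and (f). Finally, $F\Pi^\top\tilde\theta=\sum_{j=2}^{K+1}(-1)^jz_j$, which proves (g).

**Step 2: a good event.** Let $\mathcal E$ be the event on which the following all hold:

- $\varepsilon_t'=\varepsilon_t$ for all $t\in\mathcal I$, and $\|F\|\le1/8$;
- the norm of each quantity in the table is at most $\lambda$ times its listed bound.

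By Proposition 4 and Chebyshev's inequality, $\mathbb P(\mathcal E^c)\lesssim\lambda^{-2}+n^{-1/4}$. The rest of the proof takes place on $\mathcal E$, where $\hat E=D+F$.

For small $c_1$ we have $\|D\|\le1/8$, so $\frac34I\preceq\hat G_0\preceq CI$. By (4) and (b), $\|\hat G-\hat G_0\|\lesssim\lambda\tau_p$. Decreasing $c_1$ if necessary, we obtain
$$\tfrac12I\preceq\hat G\preceq CI,\qquad\hat G-G=J\hat EJ^\top+R,\qquad\|R\|\lesssim\lambda\tau_p. \tag{6}$$

**Step 3: the pilot nearly solves the normal equations.** Since $Jo=JDo=0$, we have $S_0=JFo$. By (2),
$$F(o-\Pi^\top\tilde\theta)=z,\qquad\Pi z-\tilde\theta=(-1)^K\Pi z_{K+1}.$$
Using $J\Pi^\top=I$ and $J^\top\tilde\theta=\Pi^\top\tilde\theta+\Pi'^\top H^\top\tilde\theta$, we get the identity
$$S_0-\hat G_0\tilde\theta=(-1)^K\Pi z_{K+1}+H\Pi'z-J(I+F)\Pi'^\top H^\top\tilde\theta-JDJ^\top\tilde\theta .$$
By (a), (e), (f) and $\lambda\vartheta_n\le c_1$, its norm is $\lesssim\lambda n^{-1/2}$. In addition,
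$$\|S-S_0\|+\|\hat G-\hat G_0\|\,\|\tilde\theta\|\lesssim\lambda^2\delta_pn^{-1/2}\lesssim\lambda n^{-1/2}.$$
The first part of Theorem 1 now gives
$$\|\hat\theta-\tilde\theta\|\lesssim\lambda n^{-1/2},\qquad\|\hat\theta\|\lesssim\lambda\sqrt{p/n}. \tag{7}$$

**Step 4: the remainder.** By (6) and (d),
$$\|(\hat G-G)v\|\lesssim\lambda\vartheta_n. \tag{8}$$
Also,
$$v^\top(\hat G-G)\tilde\theta=b^\top F\Pi^\top\tilde\theta+b^\top D\Pi^\top\tilde\theta+(\hat Eb)^\top\Pi'^\top H^\top\tilde\theta+v^\top R\tilde\theta .$$
Each term is $\lesssim\lambda^2\vartheta_nn^{-1/2}$. For the first, use (g). For the second, use (a) and (e). For the third, use (d) and (f). For the fourth, use (6) and (e). The second part of Theorem 1, with (7) and (8), completes the proof. ∎

### B.3 Proof of Theorem 3

Normalize $\|U\|_F=1$ and take $\lambda=\vartheta_n^{-1/4}$. We may assume that $\vartheta_n$ is small, since otherwise the claim is trivial. Put $V=G^{-1}LU$ and $\Sigma_h=\operatorname{Var}(\xi_t)$, so that $I\preceq\Sigma_h\preceq CI$.

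Apply Theorem 2 to the $r$ columns of $U$. Outside an event of probability $\lesssim\vartheta_n^{1/2}$, the numerator of $T_n(U)$ is within $C\vartheta_n^{1/2}$ of $n^{-1/2}\sum_te_t^\top V^\top W_t$. By the proof of (c), replacing $e_t$ by $\xi_t$ changes this sum by $O(\delta_p)$ in $L^2$.

We use the following bound of Heyde and Brown (1970). If $g_1,\dots,g_n$ are martingale differences with $\sum_t\mathbb Eg_t^2=1$, then
$$d_K\Big(\sum_tg_t\Big)\le C\Big\{\sum_t\mathbb Eg_t^4+\mathbb E\Big(\sum_t\mathbb E[g_t^2\mid\mathcal F_{t-1}]-1\Big)^2\Big\}^{1/5}. \tag{9}$$

**Case (a).** Here $\xi_t=\varepsilon_t$. The sum $M_n=n^{-1/2}\sum_t\varepsilon_t^\top V^\top W_t$ is a martingale with variance $s^2=\operatorname{tr}(U^\top\Gamma^{-1}U)\asymp1$. By Lemma 8(iii), its increments have fourth moments $\lesssim n^{-2}$.

Its conditional variance is $n^{-1}\sum_t\|V^\top W_t\|^2$. Each coordinate of $V^\top W_t$ has $\|\cdot\|_*\lesssim\sqrt p$ and bounded variance. By Lemma 8(ii), the conditional variance has variance $\lesssim p/n$. Thus (9) gives $d_K(M_n/s)\lesssim(p/n)^{1/5}$.

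**Case (b).** Now $LU=U$. For each column $w$ of $U$, (3) gives
$$\operatorname{Var}(w^\top G^{-1}W_t-w^\top\eta_t)=w^\top(I-G^{-1})w\le w^\top\Omega w\lesssim\tau_{p-1}^2\le\delta_p^2. \tag{10}$$
By Lemma 8(ii), at a further $L^2$ cost of $O(\delta_p)$ we may therefore replace the sum by
$$M_n=n^{-1/2}\sum_t\varepsilon_{t-1}^\top U_1\xi_t .$$
This is a martingale in reversed time, with variance $s^2=\operatorname{tr}(U_1^\top U_1\Sigma_h)\asymp1$. Its increments have fourth moments $\lesssim n^{-2}$. Its conditional variance $n^{-1}\sum_t\|U_1\xi_t\|^2$ has variance $\lesssim1/n$. Hence $d_K(M_n/s)\lesssim n^{-1/5}$.

**Studentization.** Let $w,w'$ be columns of $LU$, and let $v=G^{-1}w$. By (6) and (8),
$$|w^\top(\hat G^{-1}-G^{-1})w'|=|v^\top(\hat G-G)\hat G^{-1}w'|\lesssim\lambda\vartheta_n .$$
By (7), $\hat\Sigma_h$ differs from $n^{-1}\sum_te_te_t^\top$ by $O(\lambda^2p/n)$.

Lemma 8(ii) shows that $n^{-1}\sum_t\xi_t\xi_t^\top-\Sigma_h$ is $O(n^{-1/2})$ in $L^2$. By (5), $(n^{-1}\sum_t\|\omega_t\|^2)^{1/2}$ is $O(\delta_p)$ in $L^2$. The Chebyshev and Cauchy–Schwarz inequalities then give $\|\hat\Sigma_h-\Sigma_h\|\lesssim\lambda\vartheta_n$, outside a further event of probability $\lesssim\lambda^{-2}$.

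Using (10) in case (b), we conclude that $|\hat s^2(U)-s^2|\lesssim\lambda\vartheta_n$. Also $\mathbb P(|M_n|>\lambda s)\le\lambda^{-2}$. Altogether,
$$|T_n(U)-M_n/s|\lesssim\lambda^2\vartheta_n=\vartheta_n^{1/2}$$
outside an event of probability $\lesssim\vartheta_n^{1/2}$. Inequality (1) finishes the proof. ∎

### B.4 Proof of Corollary 5

Substitute $\varepsilon_{t-i}=\sum_jA_j^\sharp X_{t-i-j}$ into $\sum_{i\ge1}\Psi_{h+i-1}\varepsilon_{t-i}$. This shows that $B_h^\infty=L^\top\Theta$, so $B_h-B_h^\infty=L^\top\gamma$ by (5). Since $\hat s(U)\gtrsim1$ on the event used above, it suffices to bound $\sqrt n\,|w^\top\gamma x|$ for the columns $w$ of $LU$ and unit vectors $x$.

If $h=1$, then $\varpi_t=\sum_{j>p}A_jX_{t-j}$, and (5) gives (i).

In case (ii), $w$ is supported on the first $m$ lags because $L$ is upper triangular. By (3),
$$\operatorname{Var}(w^\top G^{-1}\Delta_t)\le w^\top\Omega w\lesssim m\tau_{p/2}^2 .$$
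Hence
$$|w^\top\gamma x|=|\operatorname{Cov}(w^\top G^{-1}\Delta_t,\,x^\top\varpi_t)|\lesssim\sqrt m\,\tau_{p/2}^2=\sqrt m\,\delta_p^2/p .\qquad∎$$

## Appendix C. Proofs of the Results from Section 5

*Proof of Proposition 7.* For $k\ge1$ put $m_k=n^{-1/2}\sum_{t=1}^nf_t\varepsilon_{t-k}$. We claim that
$$\|m_k\|_{L^2}\lesssim1\quad(k\ge1),\qquad\|m_k-m_l\|_{L^2}\lesssim\sqrt{(k-l)/n}\quad(1\le l<k\le p). \tag{11}$$

Suppose first that $f$ is deterministic. The first bound is immediate. The coefficients of $\varepsilon_s$ in $\sqrt n\,m_k$ and $\sqrt n\,m_l$ differ by $O((k-l)/n)$, except at $2(k-l)$ indices where they are bounded. This gives the second bound.

For the random walk,
$$m_k=\frac1n\sum_{s,s'}\mathbf 1\{1-k\le s\le n-k,\ 1\le s'\le s+k-1\}\,\varepsilon_s\,a^\top\varepsilon_{s'} .$$
The indicator is nonzero for at most $n^2$ pairs, of which at most $n$ are diagonal. The indicators for $k$ and $l$ differ on at most $3n(k-l)$ pairs, of which $k-l$ are diagonal. Only diagonal pairs contribute to the mean, and Lemma 8(i) bounds the variance. This proves (11).

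Let $\mathbf m=n^{-1/2}\sum_tf_tW_t$. By (3), (11) and $\sum_j\tau_j^2<\infty$,
$$\|\mathbf m-(m_k)_{k\le p}\|_{L^2}\lesssim1,\qquad\|\mathbf m\|_{L^2}\lesssim\sqrt p .$$
By (6), $n^{-1}f^\top\mathsf Pf=n^{-1}\mathbf m^\top\hat G^{-1}\mathbf m=O_P(p/n)$. This is the first assertion.

For a unit vector $x$, the notation of Appendix B gives
$$n^{-1/2}f^\top\mathsf Q\mathbf Xx=n^{-1/2}\sum_tf_t(\xi_t+\varpi_t)^\top x-\mathbf m^\top(\hat\theta+\gamma x).$$
The term containing $\varpi_t$ is $O_P(\tau_{p/2})$ by (11), and $\mathbf m^\top\gamma x=O_P(\delta_p)$ by (5). By (7) and bound (e),
$$\mathbf m^\top\hat\theta=\sum_{k=1}^pm_k^\top\tilde\theta_k+O_P(\sqrt{p/n}).$$

We bound the last sum by chaining over the lags. Let $\pi_i(k)=1+2^i\lfloor(k-1)/2^i\rfloor$. Then
$$m_k=m_1+\sum_{0\le i<\log_2p}\big(m_{\pi_i(k)}-m_{\pi_{i+1}(k)}\big).$$
The $i$th increment is constant on each of at most $2p/2^i$ intervals of lags, of length at most $2^i$. By (11), its $L^2$ norm is $\lesssim\sqrt{2^i/n}$. By Proposition 4(iii), the sum of $\tilde\theta_k$ over any interval of $q$ lags has $L^2$ norm $\lesssim\sqrt{q/n}$. The Cauchy–Schwarz inequality, which needs no independence, gives
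$$\mathbb E\Big|\sum_km_k^\top\tilde\theta_k\Big|\lesssim\sqrt{\frac pn}+\sum_{0\le i<\log_2p}\frac p{2^i}\cdot\frac{2^i}n\lesssim\sqrt{\frac pn}+\frac{p\log n}n\to0 .\qquad∎$$

*Proof of Theorem 6.* Take $h=1$. Put $\mathcal S_t=\sum_{s=1}^{t-1}\varepsilon_s$ and $\Psi(1)=\sum_j\Psi_j$. The Beveridge–Nelson decomposition (Phillips and Solo, 1992) reads
$$Y_{t-1}=\Psi(1)\mathcal S_t+(Y_0+\tilde X_0)-\tilde X_{t-1},\qquad\tilde X_t=\sum_{j\ge0}\Big(\sum_{i>j}\Psi_i\Big)\varepsilon_{t-j}.$$
The process $\tilde X_t$ is square integrable because $\sum_j\tau_j^2<\infty$. The matrix $\Psi(1)$ is invertible, and positive when $r=1$. Multiplying $Y_{t-1}$ by $n^{-1/2}\Psi(1)^{-1}$ therefore changes neither statistic.

Let $\mathbf Y$ have $t$th row formed from $n^{-1/2}\Psi(1)^{-1}Y_{t-1}$ and $d(t/n)$. Let $\mathbf Y_0$ be formed in the same way from $n^{-1/2}\mathcal S_t$ and $d(t/n)$. Then $n^{-1}\|\mathbf Y-\mathbf Y_0\|_F^2=o_P(1)$, so Proposition 7 gives
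$$n^{-1}\mathbf Y^\top\mathsf Q\mathbf Y=n^{-1}\mathbf Y_0^\top\mathbf Y_0+o_P(1). \tag{12}$$

Next consider $n^{-1/2}(\mathbf Y-\mathbf Y_0)^\top\mathsf Q\mathbf X$. The constant $Y_0+\tilde X_0=o_P(\sqrt n)$ contributes $o_P(1)$, by Proposition 7 with $f\equiv1$. The remaining contribution is a fixed linear function of $n^{-1}\sum_t\tilde X_{t-1}\hat e_t^\top$, where $\hat e_t^\top$ are the rows of $\mathsf Q\mathbf X$. By (5)–(7),
$$n^{-1}\sum_t\|\hat e_t-\varepsilon_t\|^2=o_P(1). \tag{13}$$
Moreover, $n^{-1}\sum_t\tilde X_{t-1}\varepsilon_t^\top$ is an average of square integrable martingale differences. The remaining contribution is thus $o_P(1)$. With $\boldsymbol\varepsilon$ the matrix with rows $\varepsilon_t^\top$, Proposition 7 yields
$$n^{-1/2}\mathbf Y^\top\mathsf Q\mathbf X=n^{-1/2}\mathbf Y_0^\top\boldsymbol\varepsilon+o_P(1). \tag{14}$$

Let $\mathcal Y=(\mathcal B^\top,d^\top)^\top$. Donsker's theorem and the convergence theorem for stochastic integrals (Kurtz and Protter, 1991, Theorem 2.2) give
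$$\big(n^{-1}\mathbf Y_0^\top\mathbf Y_0,\ n^{-1/2}\mathbf Y_0^\top\boldsymbol\varepsilon\big)\Rightarrow\Big(\int\mathcal Y\mathcal Y^\top,\ \int\mathcal Y\,\mathrm d\mathcal B^\top\Big).$$
The first limit is almost surely invertible. By (12)–(14), the residual covariances with and without $Y_{t-1}$ both tend to $I$, and they differ by $O_P(1/n)$. The Frisch–Waugh formula, a first-order expansion of the log-determinant and the continuous mapping theorem now give both limits. ∎

*Proof of the Remark.* Let $\mathbf d$ have rows $d(t/n)^\top$, and put $N=n^{-1}\sum_tZ_td(t/n)^\top$. The bound on $\mathbf m$ above gives $\|N\|=O_P(\sqrt{p/n})$. By Proposition 7, the fitted coefficient of $d(t/n)$ is
$$\hat\mu=(\mathbf d^\top\mathsf Q\mathbf d)^{-1}\mathbf d^\top\mathsf Q\mathbf X=O_P(n^{-1/2}).$$
Including $d$ changes $\hat B_h$ by $-\hat\Gamma^{-1}N\hat\mu=O_P(\sqrt p/n)=o_P(n^{-1/2})$. Partialling out $d$ changes $\hat\Gamma$ by $O_P(p/n)$ and $\hat\Sigma_h$ by $O_P(1/n)$. ∎

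## Appendix D. Auxiliary Results

**Lemma 8.** *(i) For deterministic matrices $c_{ss'}$,*
$$\operatorname{Var}\Big(\sum_{s,s'}\varepsilon_s^\top c_{ss'}\varepsilon_{s'}\Big)\lesssim\sum_{s,s'}\|c_{ss'}\|_F^2 .$$
*(ii) For scalar linear processes $Q$ and $Q'$, the standard deviation of $n^{-1}\sum_tQ_tQ'_t$ is $\lesssim n^{-1/2}\|Q\|_*\|Q'_0\|_{L^2}$.*

*(iii) For a scalar linear process, $\mathbb EQ_0^4\lesssim(\mathbb EQ_0^2)^2$.*

*Proof.* In (i), the diagonal terms are independent. Two off-diagonal terms are orthogonal unless they have the same unordered pair of indices. For (ii), apply (i) when $Q_t=\alpha_j\varepsilon_{t-j}$ has a single term, and sum over $j$ by Minkowski's inequality. Part (iii) follows by expanding the fourth power. ∎

**Truncation.** Let $\mu_4=\mathbb E\|\varepsilon_t\|^4$, $M=n^{5/16}$ and $\pi=\mu_4M^{-4}$. Let $N_t$ be the event that $\|\varepsilon_t\|>M$ or that an independent coin with success probability $\pi$ succeeds. Then $\pi\le\mathbb P(N_t)\le2\pi$.

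Set $\varepsilon'_t=\varepsilon_t$ off $N_t$, and $\varepsilon'_t=\mathbb E[\varepsilon_t\mid N_t]$ on $N_t$. Jensen's inequality gives $\|\mathbb E[\varepsilon_t\mid N_t]\|^4\le\mu_4/\pi=M^4$. The $\varepsilon'_t$ are therefore i.i.d. and centered, with $\|\varepsilon'_t\|\le M$ and $\mathbb E\|\varepsilon'_t\|^2\le r$.

**Configurations.** A *configuration* of length $\ell$ is a tuple $\mathbf s=(s_1,s_1',\dots,s_\ell,s'_\ell)\in\mathcal I^{2\ell}$ with $0<|s_i-s'_i|\le\bar p$ for all $i$. Its weight $\operatorname{wt}(\mathbf s)$ is zero if some time occurs exactly once. Otherwise it is $\prod rM^{m-2}$, where the product runs over the distinct times and $m$ is the multiplicity of the time.

Consider a deterministic multilinear form in $\varepsilon'_{s_1},\varepsilon'_{s'_1},\dots,\varepsilon'_{s_\ell},\varepsilon'_{s'_\ell}$ that is bounded by the product of their norms. By independence and centering, its expectation is at most $\operatorname{wt}(\mathbf s)$ in absolute value.

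**Lemma 9.** *Let $n$ be large, $\ell\le2K+2$ and $2\ell\bar p\le n$. Put $\kappa_\ell=(64r)^\ell(2\ell\bar p/n)^{\ell/2}$. Then*
$$n^{-\ell}\sum_{\mathbf s}\operatorname{wt}(\mathbf s)\le\kappa_\ell. \tag{15}$$
*If $\mathcal K\subset\{1,\dots,\ell\}$ and $\phi:\mathbb Z\to[0,\infty)$ satisfies $\phi(0)=0$, then*
$$n^{-\ell}\sum_{\mathbf s}\operatorname{wt}(\mathbf s)\,\phi\Big(\sum_{i\in\mathcal K}(s_i-s'_i)\Big)\le\frac{\kappa_\ell}{2\bar p}\sum_{y\in\mathbb Z}\phi(y). \tag{16}$$

*Proof.* The *pattern* of $\mathbf s$ is the partition of its $2\ell$ positions according to equal times. Regard the classes as vertices and the $\ell$ pairs as edges. This gives a multigraph without loops. Only patterns with all degrees at least two have positive weight.

Suppose that such a pattern has $\nu$ vertices and $q$ components, of which $q_0$ are cycles. Put $\chi=\ell-\nu\ge0$. Every component has at least two vertices, and a component that is not a cycle has more edges than vertices. Hence
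$$q\le(\ell-\chi)/2,\qquad q-q_0\le\chi .$$
The weight of the pattern is $r^\nu M^{2\chi}$.

*Configurations with a given pattern.* Choose a spanning forest. A configuration is determined by one root time in each component and by the time differences along the $\nu-q$ edges of the forest. Since $|\mathcal I|\le2n$, there are at most $(2n)^q(2\bar p)^{\nu-q}$ configurations.

*Patterns with given $(\nu,q,q_0)$.* In each cycle, split the class containing the earliest position into two singletons. This operation is injective. Indeed, each cycle becomes a path whose endpoints are those singletons, and there are no other singletons.

The result is a partition of $2\ell$ positions into $\nu+q_0$ classes. Such a partition is specified by choosing the least element of each class and then assigning the other positions. The number of patterns is therefore at most
$$4^\ell(2\ell)^{2\ell-\nu-q_0}\le4^\ell(2\ell)^{\ell-q+2\chi}.$$

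*Summation.* The contribution of $(\nu,q,q_0)$ to the left side of (15) is at most
$$(8r)^\ell\Big(\frac{2\ell\bar p}n\Big)^{\ell-q}\Big(\frac{4\ell^2M^2}{\bar p}\Big)^{\chi}\le(8r)^\ell\Big(\frac{2\ell\bar p}n\Big)^{\ell/2}\Big(\frac{(2\ell)^{5/2}M^2}{\sqrt{n\bar p}}\Big)^{\chi},$$
because $\ell-q\ge(\ell+\chi)/2$. Since $M^2/\sqrt{n\bar p}\le n^{-1/8}$ and $\ell\lesssim\log n$, the last factor is at most one for large $n$. There are at most $(\ell+1)^3\le8^\ell$ triples $(\nu,q,q_0)$. This proves (15).

For (16), fix the pattern. The two ends of each edge lie in the same component, so the root times cancel from $\sum_{i\in\mathcal K}(s_i-s_i')$. This sum is thus a linear form in the differences along the forest. If the form is identically zero, the pattern contributes nothing, because $\phi(0)=0$.

Otherwise, some difference has a nonzero coefficient, and we sum over that difference first. The form is injective in it, so one factor $2\bar p$ in the count is replaced by $\sum_y\phi(y)$. The rest of the calculation is unchanged. ∎

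*Proof of Proposition 4.* Part (i) follows from $2\pi|\mathcal I|\lesssim n^{-1/4}$.

Put $C_0=4(64r)^2$, so that $\kappa_{2j}=(C_0j\bar p/n)^j$. Choose $c=c(r)$ so that, for all large $n$,
$$\varrho^2:=C_0(K+1)\bar p/n\le48^{-2}.$$
Then Lemma 9 applies to every $\ell\le2K+2$.

Expand a product of blocks $F_{k_jk_{j-1}}\cdots F_{k_1k_0}$, using the time index $t_i$ in the $i$th factor. Put $s_i=t_i-k_{i-1}$ and $s_i'=t_i-k_i$. These pairs form a configuration, and $s_i-s'_i=k_i-k_{i-1}$. Given $k_0$, the configuration determines every $k_i$ and $t_i$.

For (ii), there are $3p$ choices of $k_0$ in the trace. By (15),
$$\mathbb E\|F\|^{2K}\le\mathbb E\operatorname{tr}F^{2K}\le3p\,\varrho^{2K}\le(2\varrho)^{2K}\le24^{-2K}.$$
The Jensen and Markov inequalities give (ii).

For (iii), Minkowski's inequality reduces the claim to the case in which $o$ is a unit vector supported on one lag $k_0\le0$. Put $\beta(y)=\|b_{k_0+y}\|$, with value zero outside the range of lags. Then $\beta(0)=0$ and $\sum_y\beta(y)^2=\|b\|^2$.

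Expanding $(b^\top z_j)^2$ gives two paths from $k_0$, which together form a configuration of length $2j$. Let $y_1$ be the sum of $s_i-s_i'$ over its first $j$ pairs, and $y_2$ the sum over its last $j$ pairs. The two paths end at the lags $k_0+y_1$ and $k_0+y_2$. Therefore
$$\mathbb E(b^\top z_j)^2\le n^{-2j}\sum_{\mathbf s}\operatorname{wt}(\mathbf s)\,\beta(y_1)\beta(y_2)\le\frac{\kappa_{2j}}{2\bar p}\|b\|^2 ,$$
where we used $2\beta(y_1)\beta(y_2)\le\beta(y_1)^2+\beta(y_2)^2$ and (16).

We may thus take $\sigma_j^2=(C_0j)^j(\bar p/n)^{j-1}$. This choice satisfies
$$\sigma_j\le\sqrt{C_0j}\,\varrho^{\,j-1}\quad(j\ge1),\qquad\sigma_j\le C_0j\sqrt{\bar p/n}\,\varrho^{\,j-2}\quad(j\ge2).$$
Since $\varrho\le1/48$ and $K\ge\log n$, the three stated bounds follow. ∎

**Lemma 10.** *Under the conditions of Proposition 4, the matrix $\boldsymbol\eta$ with rows $\eta_t^\top$, $1\le t\le n$, satisfies $\|\boldsymbol\eta\|_{L^2}\lesssim\sqrt n$.*

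*Proof.* Let $\boldsymbol\eta'$ be the same matrix built from the $\varepsilon'_t$. The off-diagonal blocks of $n^{-1}\boldsymbol\eta'^\top\boldsymbol\eta'$ form a submatrix of $F$. Its diagonal blocks have norm at most $n^{-1}\sum_{s\in\mathcal I}\|\varepsilon'_s\|^2$. Hence $\mathbb E\|\boldsymbol\eta'\|^2\le(2r+1)n$.

Each innovation occupies distinct rows and distinct column blocks of $\boldsymbol\eta$. It follows that
$$\|\boldsymbol\eta-\boldsymbol\eta'\|\le\sum_{s\in\mathcal I}\|\varepsilon_s-\varepsilon'_s\| .$$
The summands are independent and have bounded variances. By Hölder's inequality, their means are $\lesssim\pi^{3/4}\lesssim n^{-15/16}$. The sum therefore has $L^2$ norm $\lesssim\sqrt n$. ∎
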